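\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gU}{\Upsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Optimal links for greedy routing]
{Greedy routing in small worlds: Mellin analysis of the optimal link law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Kleinberg's small-world model, the nodes of a lattice receive random long links and messages are forwarded greedily. Links drawn from the inverse power law give delivery time of order $\log^2n$. Earlier lower bounds, valid for general link laws, match this up to a constant factor. This article decides whether the inverse power law is asymptotically optimal. On the directed ring it is: with $\ell$ links per node, the minimum over all laws of the expected delivery time is $\frac{6}{\pi^2\ell}\log^2(n/\log n)+O(\log n)$. On the undirected ring it is not, nor on the Euclidean torus of any dimension: a log-periodic modulation lowers the leading constant. It also fails to be optimal on the square lattice with Kleinberg's original distance. The proofs adapt the occupation measure and Mellin transform that Aldous and Janson used for the critical beta-splitting tree.
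\end{abstract}

\maketitle

{\bf Keywords:} Greedy routing, small-world network, harmonic descent chain, occupation measure, Mellin transform.

MSC 60C05; 68W40, 05C82, 44A15.

\tableofcontents

\section{Introduction}

\subsection{The routing models}
In the model of Kleinberg \cite{K}, every node of a lattice receives a few random long links, and a message is passed at each step to the neighbour nearest to its target. We consider three versions. In each, the source is uniformly random, $T$ is the number of steps needed to reach the target, and $\E_\mu$ averages over the source and the links.

\emph{The directed ring.} Each node $u\in\Z/n\Z$ has an edge to $u+1$ and $\ell$ further edges $u\to u+d$, where $\ell\ge1$ is fixed. The lengths $d$ are independent with a common law $\mu$ on $\{1,\dots,n-1\}$. Distance is measured clockwise, so a message at distance $x$ uses the longest available edge of length at most $x$. This is the unidirectional routing of the Symphony network \cite{MBR}.

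\emph{Blind search} \cite{DRWW}. A token starts uniformly on $\{0,\dots,n-1\}$, with target $0$. In each round a fresh length $d$ is drawn from $\mu$. The token moves from $x$ to $x-d$ if $d\le x$, and otherwise does not move.

\emph{The torus.} Each node $u\in(\Z/n\Z)^D$ has edges to its $2D$ lattice neighbours and one edge $u\to u+z$. The displacements $z$ are independent with law $\mu$. Unless stated otherwise, distance is the Euclidean norm $|z|$ of the representative in $(-n/2,n/2]^D$. Ties are broken arbitrarily. The case $D=1$ is the \emph{undirected ring}.

On the ring and the torus the distance to the target decreases at every step. Hence no node is visited twice, and each step meets fresh links.

\subsection{The inverse power law}
Kleinberg showed that among power laws only $\mu(z)\propto|z|^{-D}$ gives polylogarithmic delivery time, and that it gives $O(\log^2n)$. This order is exact \cite{BFKK,MN}. In dimension one the law is called \emph{harmonic}.

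Whether a law that is not a power could do better was the subject of a series of papers. For arbitrary laws on the directed ring, Aspnes, Diamadi and Shah \cite{ADS} proved a lower bound within a factor $\log\log n$ of $\log^2n$. Giakkoupis and Hadzilacos \cite{GH} narrowed the gap. Dietzfelbinger, Rowe, Wegener and Woelfel \cite{DRWW} proved $\Omega(\log^2n)$ for blind search. Dietzfelbinger and Woelfel then did so for rings \cite{DW1} and for isotropic laws on grids \cite{DW2}.

All these bounds lose at least a constant factor, and so they leave the following question open.
\begin{quote}
Does the inverse power law minimize $\E_\mu T$ asymptotically, and what is the minimum?
\end{quote}
We answer the first part in all three models, and the second part for the directed ring and blind search. Precise asymptotics for \emph{given} power laws have been studied in the physics literature \cite{CD,CCSA}, and by Bordenave \cite{B} for a Poisson version of the model. We know of no earlier result that identifies the best constant over all laws.

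Our starting point is that blind search with the harmonic law is the \emph{harmonic descent chain}, which describes the path to a random leaf of Aldous's critical beta-splitting tree \cite{A,AP}. Aldous and Janson \cite{AJ} write the expected height of that leaf as an integral against the occupation measure $\gU$ of the clade containing it. They then calculate with the Mellin transform $1/(\psi(s)-\psi(1))$ of $\gU$, where $\psi$ is the digamma function. (The method is extended to the whole beta-splitting family in \cite{CMS}.) We use the same two objects to compare different link laws.

\subsection{Summary of results}
Logarithms are natural, and $\zeta(2)=\pi^2/6$. Implicit constants may depend on $\ell$ and $D$.

\begin{theorem}\label{Tring}
On the directed ring, as $n\to\infty$,
\begin{equation}\label{ring1}
\min_\mu\E_\mu T=\frac{6}{\pi^2\ell}\log^2\frac{n}{\log n}+O(\log n).
\end{equation}
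This value is attained, within the error term, by $\mu(d)\propto d^{-1}\one_{d>\log n}$. The harmonic law $\mu(d)\propto d^{-1}$ gives
\begin{equation}\label{ring2}
\E_\mu T=\frac{6}{\pi^2\ell}\log n\,\log\frac{n}{\log n}+O(\log n).
\end{equation}
\end{theorem}

Theorem \ref{Tring} is proved in Section \ref{Sring}. For independent links it sharpens the bound of \cite{DW1} to two exact terms. The harmonic law is optimal to first order. To second order one should discard the links shorter than $\log n$.

For blind search the lower bound is an inequality for every $n$.

\begin{theorem}\label{Tblind}
In blind search, for every $n\ge2$ and every $\mu$,
\begin{equation}\label{blind}
\E_\mu T\ge\frac6{\pi^2}\Bigl(\log n-1+\frac1n\Bigr)^2 .
\end{equation}
Consequently $\min_\mu\E_\mu T=\frac6{\pi^2}\log^2n+O(\log n)$, and the harmonic law attains this.
\end{theorem}

Theorem \ref{Tblind} is proved in Section \ref{SSblind}. It supplies the constant in the main theorem of \cite{DRWW}. The matching upper bound follows at once from \cite{AP,AJ}; the new part is \eqref{blind}.

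When a message may overshoot its target, the answer changes. Let
\begin{equation}\label{mod}
\mu_{\eps,\omega}(z)\propto|z|^{-D}\bigl(1+\eps\cos(\omega\log|z|)\bigr),\qquad z\ne0 .
\end{equation}

\begin{theorem}\label{Ttorus}
On the torus of dimension $D\ge1$, the inverse power law gives
\begin{equation}\label{torus1}
\lim_{n\to\infty}\frac{\E_\mu T}{\log^2n}=\frac{4}{\psi'(D/2)},
\end{equation}
which is $8/\pi^2$ for $D=1$ and $24/\pi^2$ for $D=2$. There are $\eps\in(0,\frac12)$ and $\omega>0$, depending only on $D$, such that
\begin{equation}\label{torus2}
\limsup_{n\to\infty}\frac{\E_{\mu_{\eps,\omega}}T}{\log^2n}<\frac{4}{\psi'(D/2)} .
\end{equation}
\end{theorem}

Theorem \ref{Ttorus} is proved in Section \ref{Storus}. Thus the inverse power law is not optimal even among isotropic laws. We do not quantify the gain.

Kleinberg's own setting was $D=2$ with the distance $|z|_1=|z_1|+|z_2|$. Let the \emph{axis law} choose one of the two axes at random, and then a displacement along it from the harmonic law of the undirected ring.

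\begin{theorem}\label{Tgrid}
Let $D=2$ and use the distance $|\cdot|_1$. The law $\mu(z)\propto|z|_1^{-2}$ has $\liminf\E_\mu T/\log^2n>1.66$. The axis law has $\limsup\E_\mu T/\log^2n\le16/\pi^2<1.63$.
\end{theorem}

Theorem \ref{Tgrid} is proved in Section \ref{Sgrid}.

\subsection{Outline of paper}
Section \ref{Stree} represents one-way routing by a splitting tree. Section \ref{Sidea} defines its occupation measure $\gU$ for an arbitrary link law. The measure is not explicit, but it satisfies a linear identity with a positive semidefinite kernel, and this gives the lower bounds (Sections \ref{Sidea} and \ref{Sring}). On the torus that positivity is lost. There we find the Mellin transform of $\gU$ for the inverse power law and use it to perturb the law (Section \ref{Storus}). Section \ref{Sgrid} treats the lattice distance.

\section{The splitting tree representation}\label{Stree}
In Sections \ref{Stree}--\ref{Sring} we consider the directed ring and blind search. Tracking an interval of possible positions, as we do here, is a device from \cite{ADS} and \cite{DRWW}.

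Let $X_t$ be the distance to the target after $t$ steps, and let $S_t$ be the set of lengths available at step $t$. Thus $S_t=\{1,d_1,\dots,d_\ell\}$ on the ring and $S_t=\{d_1\}$ in blind search. We keep drawing these independent sets after time $T$, when they no longer move the message.

Regard a \emph{clade} of size $b$ as the interval $[0,b)$. The points of $S_t$ cut it into cells, closed on the left. Each cell, translated so as to start at $0$, is a sub-clade. The routing rule sends $x$ to its offset within its cell. Starting from one clade of size $n$ and cutting repeatedly, we obtain a random tree whose leaves are the possible sources. Let $B_t$ be the size at time $t$ of the clade containing the message, so that $B_0=n$.

\begin{lemma}\label{Ltree}
Given $B_0,\dots,B_t$, the position $X_t$ is uniform on $\{0,\dots,B_t-1\}$. The process $(B_t)$ is a Markov chain, which moves from $b$ to the length of a cell chosen with probability proportional to its length.
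\end{lemma}

\begin{proof}
By induction, given $B_0,\dots,B_{t-1}$, the position $X_{t-1}$ is uniform on the integers of $[0,B_{t-1})$ and independent of $S_t$. It therefore lies in each cell with probability proportional to the length. Given the cell, its offset is uniform.
\end{proof}

\begin{remark}
In blind search with the harmonic law, a clade of size $b$ splits into sizes $i$ and $b-i$ with probability proportional to $\frac1i+\frac1{b-i}=\frac b{i(b-i)}$. This is the critical beta-splitting rule. So Theorem \ref{Tblind} is an extremal property of that tree.
\end{remark}

\section{The central idea}\label{Sidea}

\subsection{The measure $\gU$}
Following \cite{AJ}, we introduce the occupation measure of the tagged clade,
\[
\gU(b):=\sum_{t\ge0}\Pr(B_t=b)\quad(b\ge2),\qquad|\gU|:=\sum_{b\ge2}\gU(b).
\]
By Lemma \ref{Ltree},
\begin{equation}\label{ET}
\E_\mu T=\sum_{t\ge0}\Pr(X_t\ne0)=\sum_{b\ge2}\gU(b)\Bigl(1-\frac1b\Bigr).
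\end{equation}
We may assume $\E_\mu T<\infty$, so that $|\gU|<\infty$. On the ring, $X_t=0$ forces $B_{t+1}=1$, and hence
\begin{equation}\label{ET2}
|\gU|-1\le\E_\mu T\le|\gU| .
\end{equation}

For a locally finite measure $\eta$ on $[1,\infty)$, put
\[
F_\eta(b):=\int\Bigl(1-\frac ab\Bigr)_+\eta(\mathrm da),\qquad
\Delta_\eta(b):=F_\eta(b)-\E[F_\eta(B_{t+1})\mid B_t=b].
\]
We also associate with $\eta$ and $b$ the function
\[
\eta_b(s):=\eta\bigl((sb,(1-s)b)\bigr),\qquad0<s<\tfrac12 .
\]
Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,\frac12)$.

\begin{proposition}\label{Pid}
For every $\mu$ and $\eta$,
\begin{equation}\label{flux}
\sum_{b\ge2}\gU(b)\Delta_\eta(b)=F_\eta(n).
\end{equation}
In blind search,
\begin{equation}\label{inner}
\Delta_\eta(b)=\langle\eta_b,\mu_b\rangle .
\end{equation}
On the directed ring,
\begin{equation}\label{sandwich}
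\bigl\langle\eta_b,\,1-(1-\mu_b)^\ell\bigr\rangle\le\Delta_\eta(b)\le\ell\langle\eta_b,\mu_b\rangle+\frac{\eta([1,b))}{b}.
\end{equation}
\end{proposition}

\begin{proof}
The chain $(B_t)$ is absorbed at $1$ and $F_\eta(1)=0$, so \eqref{flux} is a telescoping sum.

Suppose that a set $S$ cuts $[0,b)$ into cells of lengths $g_i$. Then
\[
F_\eta(b)-\sum_i\frac{g_i}bF_\eta(g_i)=\int k_S(a)\,\eta(\mathrm da),
\qquad k_S(a):=\frac{(b-a)_+-\sum_i(g_i-a)_+}{b}.
\]
The sum $\sum_i(g_i-a)_+$ is the Lebesgue measure of the set of real $x\in[0,b)$ whose offset is at least $a$. Hence
\[
k_S(a)=b^{-1}\operatorname{Leb}\{x\in[a,b):S\cap(x-a,x]\ne\emptyset\}.
\]
It follows that
\begin{equation}\label{union}
\max_{d\in S}k_{\{d\}}\le k_S\le\sum_{d\in S}k_{\{d\}} .
\end{equation}
Put $f(a):=b^{-1}\min(a,b-a)_+$. For a single cut,
\begin{align}
k_{\{d\}}(a)&=b^{-1}\operatorname{Leb}\{x<b:\max(a,d)\le x<a+d\}\label{k1}\\
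&=\min\bigl(f(a),f(d)\bigr)=\int_0^{1/2}\one_{f(a)>s}\one_{f(d)>s}\dd s.\label{k2}
\end{align}
Since $\eta\{f>s\}=\eta_b(s)$, integrating \eqref{k2} gives \eqref{inner}.

On the ring, some long link has $f(d)>s$ with probability $1-(1-\mu_b(s))^\ell$. So the left inequality in \eqref{union} gives the lower bound in \eqref{sandwich}. The right inequality gives the upper bound, because $k_{\{1\}}(a)\le b^{-1}\one_{a<b}$.
\end{proof}

We shall use \eqref{flux} twice. Taking $\eta=\mu$ gives
\begin{equation}\label{budget}
\sum_b\gU(b)\Delta_\mu(b)=F_\mu(n)\le1 .
\end{equation}
The other choice is the scale-invariant measure $\lambda(\mathrm da):=\one_{a>K}\dd a/a$, for a cutoff $K\ge1$. For $b\le K$ both $F_\lambda(b)$ and $\lambda_b$ vanish. For $b>K$, writing $\kappa:=K/b$, we have
\begin{equation}\label{lam}
F_\lambda(b)=\log\frac bK-1+\kappa,\qquad
\lambda_b(s)=\Bigl(\log\frac{1-s}{\max(s,\kappa)}\Bigr)_+\le L(s):=\log\frac{1-s}s .
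\end{equation}

\begin{lemma}\label{Lnorm}
For $b>K$,
\begin{align}
\|\lambda_b\|^2&\le\zeta(2)(1-\kappa),\label{n1}\\
\|\lambda_b\|^2&\le\zeta(2)-\tfrac14\kappa\log(1/\kappa),\label{n2}\\
\|\lambda_b\|^2&\ge\zeta(2)-O(\sqrt\kappa).\label{n3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{k1} and \eqref{k2},
\[
\|\lambda_b\|^2=\frac1b\int_0^b(\lambda\otimes\lambda)\{(a,d):\max(a,d)\le x<a+d\}\dd x .
\]
Without the cutoff, the integrand would equal $\int_0^1-\log(1-t)\dd t/t=\zeta(2)$ for every $x$. This shows that $\|L\|^2=\zeta(2)$. With the cutoff the integrand is no larger, and it vanishes for $x\le K$. This proves \eqref{n1}.

For $s\le\kappa/4$ we have $L(s)\ge\log(3/\kappa)$, and so $L(s)-\lambda_b(s)=\min(L(s),\log(\kappa/s))\ge1$. Hence $L^2-\lambda_b^2\ge\log(1/\kappa)$ on this interval, which proves \eqref{n2}. Finally $\lambda_b=L$ for $s\ge\kappa$, and $\int_0^\kappa\log^2s\dd s=O(\sqrt\kappa)$, which proves \eqref{n3}.
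\end{proof}

\subsection{An illustration: blind search}\label{SSblind}

\begin{proof}[Proof of Theorem \ref{Tblind}]
Take $K=1$. By \eqref{flux}, \eqref{inner} and the Cauchy--Schwarz inequality,
\[
F_\lambda(n)^2=\Bigl(\sum_b\gU(b)\langle\lambda_b,\mu_b\rangle\Bigr)^2
\le\sum_b\gU(b)\|\lambda_b\|^2\cdot\sum_b\gU(b)\|\mu_b\|^2 .
\]
The first factor is at most $\zeta(2)\E_\mu T$, by \eqref{n1} and \eqref{ET}. The second is at most $1$, by \eqref{inner} and \eqref{budget}. With \eqref{lam}, this proves \eqref{blind}.

Now let $\mu(d)=1/(dh)$, where $h=\sum_{d<n}1/d$. Then $X_t+1$ moves from $m$ to $m-d$ with probability $1/(dh)$, for $1\le d<m$. Consider the continuous-time chain that makes these jumps at rates $1/d$. By \cite[Theorem 1.1]{AJ}, its expected time to reach $1$ from $m$ is $\frac6{\pi^2}\log m+O(1)$. Multiplying by $h$ and averaging over $1\le m\le n$ gives $\E_\mu T=\frac6{\pi^2}\log^2n+O(\log n)$.
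\end{proof}

\section{The directed ring}\label{Sring}
Throughout this section $Z:=\log(n/\log n)$ and $n$ is large.

\subsection{The lower bound}
Two new effects appear on the ring: the local edge contributes the last term in \eqref{sandwich}, and long links can block each other. The deficit in \eqref{n2} will absorb the first. The second turns out to be of lower order.

Take $K=8\log n$ and $c=\ell/Z$, so that $F_\lambda(n)=Z+O(1)$ and $1/K\le c/8$. Fix $b>K$ and write $y:=\ell\mu_b$, a function with values in $[0,\ell]$. Since $1-(1-\mu_b)^\ell\ge1-e^{-y}\ge y/(1+y)$, the lower bound in \eqref{sandwich} gives
\begin{equation}\label{r1}
\int_0^{1/2}\frac{y^2}{1+y}\dd s\le\ell\Delta_\mu(b).
\end{equation}
Two applications of the arithmetic--geometric mean inequality give
\begin{align*}
\lambda_by&\le\frac c2\lambda_b^2(1+y)+\frac{y^2}{2c(1+y)},\\
\frac c2\lambda_b^2y&\le\frac{c^2L^4}{16}+y^2\le\frac{c^2L^4}{16}+(1+\ell)\frac{y^2}{1+y}.
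\end{align*}
The local term in \eqref{sandwich}, for $\eta=\lambda$, is
\[
\frac{\log(b/K)}b=\frac{\kappa\log(1/\kappa)}K\le\frac c8\kappa\log(1/\kappa).
\]
By \eqref{n2}, the sum of this term and $\frac c2\|\lambda_b\|^2$ is at most $\frac c2\zeta(2)$. Since $L^4$ is integrable, the upper bound in \eqref{sandwich} and \eqref{r1} now yield
\begin{equation}\label{r2}
\Delta_\lambda(b)\le\frac c2\zeta(2)+O(c^2)+\Bigl(\frac1{2c}+1+\ell\Bigr)\ell\Delta_\mu(b).
\end{equation}
This holds also for $b\le K$, where $\Delta_\lambda(b)=0$. Sum \eqref{r2} against $\gU$, using \eqref{flux} and \eqref{budget}:
\[
Z+O(1)\le\frac{\ell\zeta(2)}{2Z}\bigl(1+O(1/Z)\bigr)|\gU|+\frac Z2+O(1).
\]
All constants are independent of $\mu$. By \eqref{ET2}, every $\mu$ therefore satisfies
\begin{equation}\label{lower}
\E_\mu T\ge\frac{Z^2}{\ell\zeta(2)}-O(\log n).
\end{equation}

\subsection{The two harmonic laws}
Now take $K=\log n$; again $F_\lambda(n)=Z+O(1)$. Let $\mu$ be either of the two laws in Theorem \ref{Tring}, and write $\mu(d)=1/(dW)$ on its support. Then $W=Z+O(1)$ for the truncated law and $W=\log n+O(1)$ for the harmonic law.

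If $b\ge4K$, a link falls in $(b/4,3b/4)$ with probability at least a constant times $1/\log n$, and then every cell is shorter than $3b/4$. Hence $\gU([x,4x/3))=O(\log n)$ for $x\ge4K$. Also $\gU(b)\le1$ for all $b$, because $(B_t)$ decreases strictly until it is absorbed. Therefore
\begin{equation}\label{scales}
\sum_{b\le K}\gU(b)+\sum_{b>K}\gU(b)\sqrt{K/b}=O(\log n).
\end{equation}

Let $\mu'$ be the restriction of $\mu$ to $(K,\infty)$. Comparing a sum with an integral gives $|W\mu'_b-\lambda_b|\le1/K$ for $b\le n$. We have
\[
1-(1-\mu_b)^\ell\ge1-(1-\mu'_b)^\ell\ge\ell\mu'_b-(\ell\mu'_b)^2 .
\]
So \eqref{sandwich} and \eqref{n3} show that, for $K<b\le n$,
\[
\Delta_\lambda(b)\ge\frac\ell W\Bigl(\zeta(2)-O\bigl(\sqrt{K/b}\bigr)-O(1/\log n)\Bigr).
\]
Summing against $\gU$ and using \eqref{flux} and \eqref{scales}, we obtain
\begin{equation}\label{upper}
|\gU|\le\frac{WZ}{\ell\zeta(2)}+O(\log n).
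\end{equation}
For the truncated law this matches \eqref{lower}, which proves \eqref{ring1}.

It remains to reverse \eqref{upper} for the harmonic law. Let $H(s):=-s\log s-(1-s)\log(1-s)$. Then $H'=L$, and $H(s)/s$ is decreasing. Hence
\[
W\langle\lambda_b,\mu_b\rangle\le W\langle L,\mu_b\rangle=\sum_{d<b}\frac{H(d/b)}d\le\int_0^1\frac{H(s)}s\dd s=\zeta(2).
\]
By \eqref{scales}, the local terms $\kappa\log(1/\kappa)/K$ have sum $O(1)$ against $\gU$. Thus \eqref{flux} and \eqref{sandwich} give $Z\le\ell\zeta(2)|\gU|/W+O(1)$. With \eqref{upper} and \eqref{ET2} this proves \eqref{ring2}, and completes the proof of Theorem \ref{Tring}. \qed

\section{Mellin analysis on the torus}\label{Storus}

\subsection{Reduction to an integral operator}
Fix $0\le\eps\le\frac12$ and $\omega>0$. Put $m(r):=1+\eps\cos(\omega\log r)$, and let $\mu$ be the law \eqref{mod}. Let $e$ be a unit vector in $\mathbb R^D$, and let $\sigma$ be the area of the unit sphere ($\sigma=2$ when $D=1$). For functions $V$ on $(0,\infty)$, define
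\begin{equation}\label{gen}
\cL V(r):=\frac1\sigma\int_{|y|<1}\bigl(V(r|y|)-V(r)\bigr)\frac{m(r|e-y|)}{|e-y|^D}\dd y .
\end{equation}

\begin{lemma}\label{Ltransfer}
Let $V(r)$ be $\log r$ plus a real trigonometric polynomial in $\omega\log r$. Suppose that $0<v_1\le-\cL V(r)\le v_2$ for all $r>0$. Then
\[
\frac1{v_2}-o(1)\le\frac{\E_\mu T}{\log^2n}\le\frac1{v_1}+o(1).
\]
\end{lemma}

\begin{proof}
Let $X_t$ now be the position relative to the target, and put $V(0):=0$. The normalizing constant in \eqref{mod} is $W=\sigma\log n+O(1)$.

From any $x\ne0$, the link leads into the ball $\{|y|\le|x|/2\}$ with probability at least a constant times $1/\log n$. So the message spends expected time $O(\log n)$ in each dyadic shell. In particular it spends expected time $O(\log n)$ in $\{|x|>n/4\}$, and $O(\log n\log\log n)$ in $\{0<|x|<\log^2n\}$.

Suppose that $|x|\ge\log^2n$. We have $|V(r)-V(r')|=O(|\log(r/r')|)$, so a lattice step changes $V$ by $O(1/|x|)$. The expected change of $V(|X_t|)$ in one step from $x$ is therefore
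\begin{equation}\label{drift}
\sum_{|y|<|x|}\bigl(V(|y|)-V(|x|)\bigr)\mu(x-y)+O(\log^{-2}n).
\end{equation}
The term $y=0$ is $o(1/\log n)$.

If $|x|\le n/4$, the differences $x-y$ do not wrap around the torus. After scaling by $|x|$, the sum is $1/W$ times a Riemann sum for the integral in \eqref{gen}, with $r=|x|$ and $e=x/|x|$. Extend the integrand by zero outside the unit ball. Uniformly in $r$ and $e$, it is $O(|e-y|^{1-D})$ near $e$, is $O(\log(1/|y|))$ near $0$, and is Lipschitz away from these two points. Hence \eqref{drift} equals
\[
\frac{\cL V(|x|)+o(1)}{\log n},\qquad\text{uniformly for }\log^2n\le|x|\le n/4 .
\]
If $|x|>n/4$, the same bounds on the summands show that \eqref{drift} is $O(1/\log n)$.

Let $\tau$ be the first time at which $|X_t|<\log^2n$. Then
\[
\E V(|X_0|)-\E V(|X_\tau|)=\log n+O(\log\log n).
\]
The left side is minus the expected sum of \eqref{drift} over the steps before $\tau$. The steps from $|x|>n/4$ contribute $O(1)$. So the expected number $N$ of steps from $\log^2n\le|x|\le n/4$ satisfies
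\[
(v_1-o(1))N\le\log^2n\le(v_2+o(1))N .
\]
Since $\E_\mu T=N+O(\log n\log\log n)$, the lemma follows.
\end{proof}

\subsection{The Mellin transform of $\gU$}
For purely imaginary $\alpha$ and $\beta$, put
\begin{align*}
G(\alpha,\beta)&:=\frac1\sigma\int_{|y|<1}(1-|y|^\beta)\,|e-y|^{\alpha-D}\dd y,\\
A(\alpha)&:=\frac1\sigma\int_{|y|<1}(-\log|y|)\,|e-y|^{\alpha-D}\dd y .
\end{align*}
If $m(r)$ is replaced by $r^\alpha$ in \eqref{gen}, the operator maps
\begin{equation}\label{action}
r^\beta\mapsto-G(\alpha,\beta)r^{\alpha+\beta},\qquad\log r\mapsto-A(\alpha)r^\alpha .
\end{equation}

The case $\alpha=0$ is explicit. The Poisson kernel $(1-r^2)|e-r\theta|^{-D}$ has mean $1$ over the unit vectors $\theta$, for $r<1$. Hence
\begin{equation}\label{Phi}
\Phi(\beta):=G(0,\beta)=\int_0^1\frac{(1-r^\beta)r^{D-1}}{1-r^2}\dd r
=\frac12\Bigl(\psi\Bigl(\frac{D+\beta}2\Bigr)-\psi\Bigl(\frac D2\Bigr)\Bigr),
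\end{equation}
and $A(0)=\Phi'(0)=\psi'(D/2)/4$. For $\eps=0$ and $V=\log r$ we thus have $-\cL V\equiv\psi'(D/2)/4$. Lemma \ref{Ltransfer} now proves \eqref{torus1}.

\begin{remark}\label{Rups}
For $\eps=0$, the operator $\cL$ generates a decreasing process $P_t$, started at $1$, with $\E P_t^\beta=e^{-t\Phi(\beta)}$. Its occupation measure $\gU:=\int_0^\infty\Pr(P_t\in\cdot)\dd t$ has the Mellin transform
\[
\int x^\beta\dd\gU(x)=\frac1{\Phi(\beta)},\qquad\Re\beta>0 .
\]
For $D=2$ we get $\E(P_{2t}^2)^\beta=e^{-t(\psi(1+\beta)-\psi(1))}$. So in the plane the limiting \emph{squared} distance to the target evolves exactly as the mass of the tagged clade in \cite{AJ}.
\end{remark}

\subsection{Perturbing the link law}
We now correct $\log r$ so that its drift under the modulated law is nearly constant. Each correction is an integral against $\gU$, which for a pure power means division by $\Phi$. Let $\alpha=\ii\omega$. The integral in \eqref{Phi} shows that $\Re\Phi(\alpha)>0$ and $\Re\Phi(2\alpha)>0$. We may therefore define
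\[
V(r):=\log r+\eps\Re(c_1r^\alpha)+\eps^2\Re(c_2r^{2\alpha}),
\]
where
\[
c_1:=-\frac{A(\alpha)}{\Phi(\alpha)},\qquad c_2:=-\frac{c_1G(\alpha,\alpha)}{2\Phi(2\alpha)} .
\]
Since $m(r)=1+\frac\eps2(r^\alpha+r^{-\alpha})$, it follows from \eqref{action} that
\begin{align*}
-\cL V(r)={}&A(0)+\eps\Re\bigl[(A(\alpha)+c_1\Phi(\alpha))r^\alpha\bigr]
+\tfrac12\eps^2\Re\bigl[\bar c_1G(\alpha,-\alpha)\bigr]\\
&+\eps^2\Re\bigl[(\tfrac12c_1G(\alpha,\alpha)+c_2\Phi(2\alpha))r^{2\alpha}\bigr]+O(\eps^3).
\end{align*}
For fixed $\omega$ the error is uniform in $r$. The two oscillating terms vanish by the choice of $c_1$ and $c_2$. Writing $Q(\alpha):=G(\alpha,-\alpha)$, we are left with
\begin{equation}\label{second}
-\cL V(r)=\frac{\psi'(D/2)}4-\frac{\eps^2}2J(\omega)+O(\eps^3),\qquad
J(\omega):=\Re\frac{\overline{A(\alpha)}\,Q(\alpha)}{\overline{\Phi(\alpha)}} .
\end{equation}
By Lemma \ref{Ltransfer}, \eqref{torus2} holds for small $\eps$ as soon as $J(\omega)<0$.

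\begin{remark}
The same calculation can be made for one-way routing, with $y\in(0,1)$ and no factor $1/\sigma$. Then $\Phi(\alpha)=\psi(1+\alpha)-\psi(1)$, $A(\alpha)=\Phi(\alpha)/\alpha$ and $Q(\alpha)=1/\alpha-\pi/\sin\pi\alpha$. The digamma function cancels, and $J(\omega)=\omega^{-2}(1-\pi\omega/\sinh\pi\omega)>0$ for all $\omega$. This is the infinitesimal form of Theorem \ref{Tblind}.
\end{remark}

\subsection{The sign of $J$}
On the torus a link is useful up to \emph{twice} the current distance. This produces a singularity at ratio $2$, which governs the Mellin transforms at high frequency.

For $\gamma\ge0$, say that a function $g$ on $(0,\infty)$ has \emph{type $\gamma$} if the following hold.
\begin{enumerate}
\item It is smooth except at $2$.
\item It extends smoothly to $\rho=0$, and as a function of $1/\rho$ to $\rho=\infty$, with value $0$ at both points.
\item Near $2$ it is a smooth function plus $(2-\rho)_+^\gamma$ times a smooth function that is positive at $2$.
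\end{enumerate}
Here $(2-\rho)_+^0$ means $\one_{\rho<2}$. Write $\widetilde g(\alpha):=\int_0^\infty g(\rho)\rho^{\alpha-1}\dd\rho$. The next lemma is a standard estimate for Fourier integrals.

\begin{lemma}\label{Lsing}
If $g$ has type $\gamma$, there is $c>0$ such that
\[
\widetilde g(\alpha)=c\,2^\alpha\alpha^{-\gamma-1}\bigl(1+O(1/\omega)\bigr)\qquad\text{for }\alpha=\ii\omega,\ \omega\to\infty .
\]
\end{lemma}

\begin{proof}
Substitute $\rho=2e^{-u}$, so that $\widetilde g(\alpha)=2^\alpha\int_{\mathbb R}g(2e^{-u})e^{-\alpha u}\dd u$. Subtract from $g(2e^{-u})$ a finite sum $\sum_{j\ge0}a_ju_+^{\gamma+j}e^{-u}$, chosen so that the remainder has more than $\gamma+2$ continuous integrable derivatives. Then $a_0>0$. The remainder contributes $O(\omega^{-\gamma-2})$, and the $j$th term contributes $2^\alpha a_j\Gamma(\gamma+j+1)(1+\alpha)^{-\gamma-j-1}$.
\end{proof}

\begin{lemma}\label{LAQ}
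Let $\gamma=(D-1)/2$. There are $c,c'>0$ and a real function $R$ such that, for $\alpha=\ii\omega$ and $\omega\to\infty$,
\begin{align}
Q(\alpha)&=c\,2^\alpha\alpha^{-\gamma-1}\bigl(1+O(1/\omega)\bigr),\label{Qasy}\\
A(\alpha)&=R(\omega)+c'\alpha^{-1}Q(\alpha)\bigl(1+O(1/\omega)\bigr).\label{Aasy}
\end{align}
\end{lemma}

\begin{proof}
For a function $f(r)$, let $\cM[f](\rho)$ be the mean of $f(|e-\rho\theta|)$ over unit vectors $\theta$. Define
\begin{align*}
g&:=1-\cM[(1+r^{-D})\one_{r>1}],\\
g_1&:=\cM[\log r\,\one_{r>1}]-\tfrac12\log(1+\rho^2),\\
g_2&:=\cM[\log r]-\tfrac12\log(1+\rho^2).
\end{align*}

\emph{Step 1: $g$ has type $\gamma$ and $g_1$ has type $\gamma+1$.}
We have $|e-\rho\theta|^2=1+\rho^2-2\rho u$ with $u=e\cdot\theta$. For $D\ge2$, $u$ has density proportional to $(1-u^2)^{\gamma-1}$, and for $D=1$ it is $\pm1$. Also $|e-\rho\theta|>1$ exactly when $u<\rho/2$. So if $f$ is smooth on $(0,\infty)$, then $\cM[f\one_{r>1}]$ is smooth on $[0,2)$, has value $f(1)/2$ at $0$, and equals $\cM[f]$ for $\rho>2$. Together with the identity
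\begin{equation}\label{sym}
|e-\rho\theta|=\rho\,|e-\theta/\rho|,
\end{equation}
this gives conditions (1) and (2) for $g$ and $g_1$.

Near $\rho=2$ the function $\cM[f]$ is smooth, and $\cM[f\one_{r>1}]=\cM[f]-\cM[f\one_{r<1}]$. The last term vanishes for $\rho>2$. For $\rho<2$ and $D=1$ it is $f(\rho-1)/2$. For $\rho<2$ and $D\ge2$, the substitution $1-u=(1-\rho/2)t$ gives
\[
\cM[f\one_{r<1}](\rho)=(2-\rho)^\gamma\int_0^1f\Bigl(\sqrt{1-\rho(2-\rho)(1-t)}\Bigr)w(\rho,t)\,t^{\gamma-1}\dd t,
\]
with $w$ smooth and positive. Taking $f=1+r^{-D}$ gives condition (3) for $g$. Taking $f=-\log r$, which contributes one more factor $2-\rho$, gives condition (3) for $g_1$.

\emph{Step 2: $Q=\widetilde g$.}For $0<\Re\alpha<1$, the inversion $y\mapsto y/|y|^2$ gives
\[
\int_{|y|<1}|y|^{-\alpha}|e-y|^{\alpha-D}\dd y=\int_{|y|>1}|y|^{-D}|e-y|^{\alpha-D}\dd y .
\]
Polar coordinates centred at $e$ then show that $Q(\alpha)=\widetilde g(\alpha)$. Both sides are continuous up to the line $\Re\alpha=0$. Lemma \ref{Lsing} proves \eqref{Qasy}.

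\emph{Step 3: $A=\widetilde g_1-\widetilde g_2$.}
This follows from the same polar coordinates, since $g_1-g_2=\cM[-\log r\,\one_{r<1}]$. The function $g_2$ is locally integrable and is $O(\rho)$ near $0$. By \eqref{sym}, $g_2(\rho)=g_2(1/\rho)$. Hence $R(\omega):=-\widetilde g_2(\ii\omega)$ is real. Lemma \ref{Lsing} for $g_1$, compared with \eqref{Qasy}, proves \eqref{Aasy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttorus}]
Only the existence of $\omega$ with $J(\omega)<0$ remains. Since $\psi(z)=\log z+O(1/|z|)$ in the right half-plane, \eqref{Phi} gives
\begin{equation}\label{Phiasy}
\Phi(\ii\omega)=\tfrac12\log(\omega/2)-\tfrac12\psi(D/2)+\frac{\ii\pi}4+O(1/\omega).
\end{equation}
By \eqref{Qasy} and \eqref{Phiasy}, the continuous function $Q(\alpha)/\overline{\Phi(\alpha)}$ has argument $\omega\log2+\text{const}+o(1)$. It is therefore purely imaginary for some arbitrarily large values of $\omega$. At these values the real term $R(\omega)$ in \eqref{Aasy} contributes nothing to $J(\omega)$, and so
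\begin{align*}
J(\omega)&=c'\frac{|Q(\alpha)|^2}{|\alpha\Phi(\alpha)|^2}\Re\bigl[\alpha\Phi(\alpha)(1+O(1/\omega))\bigr]\\
&=c'\frac{|Q(\alpha)|^2}{|\alpha\Phi(\alpha)|^2}\Bigl(-\frac{\pi\omega}4+O(\log\omega)\Bigr).
\end{align*}
This is negative for large $\omega$. Fix such an $\omega$ and take $\eps$ small in \eqref{second}. Lemma \ref{Ltransfer} then gives \eqref{torus2}.
\end{proof}

\section{The lattice distance}\label{Sgrid}

\begin{proof}[Proof of Theorem \ref{Tgrid}]
First take $\mu(z)\propto|z|_1^{-2}$, whose normalizing constant is $4\log n+O(1)$. The proof of Lemma \ref{Ltransfer} applies with $V=\log r$. The only change is that the limiting integral depends on the direction $e=x/|x|_1$:
\[
v(e)=\frac14\int_{|y|_1<1}\frac{-\log|y|_1}{|e-y|_1^2}\dd y .
\]
Thus $\liminf\E_\mu T/\log^2n\ge1/\sup_ev(e)$.

In the coordinates $y_1\pm y_2$ the norm becomes $|\cdot|_\infty$, and by symmetry we may take $e=(1,s)$ with $|s|\le1$. Then $v(e)=\int_0^1(-r\log r)\,q(r)\dd r$, where $q(r)$ is the mean of $|e-y|_\infty^{-2}$ over the boundary of the square $[-r,r]^2$. We bound the mean on each side.

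On the left side it is at most $(1+r)^{-2}$. On the top and bottom sides, $|e-y|_\infty\ge1-y_1$ gives the bound $(1-r^2)^{-1}$. On the right side the integrand is $\max(1-r,|y_2-s|)^{-2}$, whose mean is largest when $s=0$. That mean is $(1-r)^{-2}$ for $r\le\frac12$, and $(3r-1)r^{-2}(1-r)^{-1}$ for $r>\frac12$. In both cases it is at most $\frac94(1-r)^{-1}$. Integrating the four bounds,
\[
v(e)\le\frac14\Bigl[\Bigl(\frac{\pi^2}{12}-\log2\Bigr)+\frac{\pi^2}{12}+\frac94\Bigl(\frac{\pi^2}6-1\Bigr)\Bigr]<0.601 .
\]
Since $1/0.601>1.66$, the first claim follows.

Now take the axis law, and let $X^1_t,X^2_t$ be the coordinates of the position. Each $|X^i_t|$ is non-increasing. A link along axis $i$ is always used when it lowers $|X^i_t|$ by at least $2$. Any other step lowers $|X^i_t|$ by at most $1$.

Let $N_i$ be the number of steps taken from $\log^2n\le|X^i_t|\le n/4$. Apply \eqref{drift} with $D=1$, noting that the link lies along axis $i$ with probability $\frac12$. At each of these steps, the decrease of $\log\max(|X^i_t|,1)$ has conditional mean $(\pi^2/16+o(1))/\log n$. The same summation shows that its conditional second moment is $O(1/\log n)$. The total decrease is at most $\log n$. Hence
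\[
\Bigl(\frac{\pi^2}{16}-o(1)\Bigr)\frac{N_i}{\log n}\le\log n+M_i,
\]
where $M_i$ is a martingale sum with $\E M_i=0$ and $\E M_i^2=O(\E N_i/\log n)$. It follows first that $\E N_i=O(\log^2n)$, and then that $\E|M_i|=O(\sqrt{\log n})$. Therefore
\[
\E\max(N_1,N_2)\le\bigl(16/\pi^2+o(1)\bigr)\log^2n .
\]
By the halving argument in Lemma \ref{Ltransfer}, the other steps with $|X^i_t|\ge4$ number $O(\log n\log\log n)$ in expectation. Once both coordinates are below $4$ in absolute value, at most six steps remain. This proves the second claim.
\end{proof}

\section{Final remarks}
Three related questions are not settled here.

{\bf 1.} On the undirected ring, Theorem \ref{Ttorus} shows that the optimal constant is below $8/\pi^2$, and \cite{DW1} shows that it is positive. We do not know its value.

{\bf 2.} The lower bound of \cite{DW1} allows the links of a node to be dependent. Our constant $6/(\pi^2\ell)$ uses their independence, through \eqref{r1}. We do not know whether dependent links can beat it.

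{\bf 3.} The axis law is not isotropic. Theorem \ref{Ttorus} suggests that, with the lattice distance, the inverse square law is beaten also by a law depending only on $|z|_1$. Our proof does not cover this, because there the distance alone is not asymptotically a Markov process.

\begin{thebibliography}{99}

\bibitem{A} D. Aldous. Probability distributions on cladograms. In \emph{Random Discrete Structures}, IMA Vol. Math. Appl. 76, Springer, 1996, 1--18.

\bibitem{AJ} D. J. Aldous and S. Janson. The critical beta-splitting random tree IV: Mellin analysis of leaf height. \emph{Electron. J. Probab.} 30 (2025). arXiv:2412.12319.

\bibitem{AP} D. Aldous and B. Pittel. The critical beta-splitting random tree I: Heights and related results. \emph{Ann. Appl. Probab.} 35 (2025), 158--195.

\bibitem{ADS} J. Aspnes, Z. Diamadi and G. Shah. Fault-tolerant routing in peer-to-peer systems. In \emph{Proc. PODC}, 2002.

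\bibitem{BFKK} L. Barri\`ere, P. Fraigniaud, E. Kranakis and D. Krizanc. Efficient routing in networks with long range contacts. In \emph{Proc. DISC}, 2001.

\bibitem{B} C. Bordenave. Navigation on a Poisson point process. \emph{Ann. Appl. Probab.} 18 (2008), 708--746.

\bibitem{CD} C. Caretta Cartozo and P. De Los Rios. Extended navigability of small world networks: exact results and new insights. \emph{Phys. Rev. Lett.} 102 (2009), 238703.

\bibitem{CCSA} S. Carmi, S. Carter, J. Sun and D. ben-Avraham. Asymptotic behavior of the Kleinberg model. \emph{Phys. Rev. Lett.} 102 (2009), 238702.

\bibitem{CMS} Y. R. Chorbadzhiyska, M. Minchev and M. Savov. Asymptotics for beta-splitting trees via homogeneous fragmentations and meromorphic potential theory. arXiv:2608.18320, 2026.

\bibitem{DRWW} M. Dietzfelbinger, J. E. Rowe, I. Wegener and P. Woelfel. Tight bounds for blind search on the integers and the reals. \emph{Combin. Probab. Comput.} 19 (2010), 711--728.

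\bibitem{DW1} M. Dietzfelbinger and P. Woelfel. Tight lower bounds for greedy routing in uniform small world rings. In \emph{Proc. STOC}, 2009.

\bibitem{DW2} M. Dietzfelbinger and P. Woelfel. Tight lower bounds for greedy routing in higher-dimensional small-world grids. In \emph{Proc. SODA}, 2014.

\bibitem{GH} G. Giakkoupis and V. Hadzilacos. On the complexity of greedy routing in ring-based peer-to-peer networks. In \emph{Proc. PODC}, 2007.

\bibitem{K} J. Kleinberg. The small-world phenomenon: an algorithmic perspective. In \emph{Proc. STOC}, 2000, 163--170.

\bibitem{MBR} G. S. Manku, M. Bawa and P. Raghavan. Symphony: distributed hashing in a small world. In \emph{Proc. USITS}, 2003.

\bibitem{MN} C. Martel and V. Nguyen. Analyzing Kleinberg's (and other) small-world models. In \emph{Proc. PODC}, 2004.

\end{thebibliography}

\end{document}
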